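\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{\roman*)},itemsep=.3ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Da}{\lvert\mathrm{D}\rvert^{-\alpha}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\mean}{\langle}{\rangle}

\title{A direct construction of highest H\"older waves\\
in negative-order dispersive equations}
\author{Claude}
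\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hildrum and Xue that
\[
u_t+(\Da u+n(u))_x=0
\]
has a highest periodic travelling wave, with cusps of exact H\"older order
$\alpha$, whenever $\alpha\in(0,1)$ and $n(u)$ is $\abs{u}^p$ or
$u\abs{u}^{p-1}$ for a real $p>1$. The wave is obtained from one application of
Schauder's fixed-point theorem, without bifurcation theory and without smoothing
the nonlinearity. Its optimal H\"older continuity follows in a single step from an
elementary inequality between the first differences of a nonnegative function and
the second differences of its square.
\end{abstract}

\section{Introduction}

\subsection{Main result}

This paper deals with periodic travelling waves of greatest height for
\begin{equation}\label{eq:evolution}
u_t+(\Da u+n(u))_x=0
\end{equation}
on $\T\coloneqq\R/2\pi\Z$. Here $\alpha\in(0,1)$, and $\Da$ multiplies the $k$th
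Fourier mode by $\abs{k}^{-\alpha}$ for $k\neq0$ and annihilates constants. Thus
\[
\Da w=K_\alpha*w=\int_\T K_\alpha(\cdot-y)\,w(y)\dee y,
\qquad
K_\alpha(x)\coloneqq\frac1{2\pi}\sum_{k\neq0}\abs{k}^{-\alpha}\mathrm{e}^{\mathrm{i}kx}.
\]
For a real number $p>1$, the nonlinearity is one of
\begin{align}
n(r)&\coloneqq\abs{r}^p,\tag{abs}\label{eq:abs}\\
n(r)&\coloneqq r\abs{r}^{p-1}.\tag{sgn}\label{eq:sgn}
\end{align}
A travelling wave of speed $c$ is a function $\varphi\in C(\T)$ for which
$\varphi(x-ct)$ solves \eqref{eq:evolution} in the sense of distributions. Our
purpose is to show that
\begin{enumerate}
\item a highest wave can be constructed directly, without passing through waves
of smaller height, and that
\item its $\alpha$-H\"older continuity can be read off from the equation, without
passing through smaller exponents.
\end{enumerate}
This gives a new proof of the main theorem of Hildrum and Xue \cite{HX}, which is
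the following.

\begin{theorem}[Existence]\label{thm:existence}
For all real $\alpha\in(0,1)$ and $p>1$, equation \eqref{eq:evolution} has an even
travelling wave $\varphi\in C^\alpha(\T)$ of mean zero whose speed satisfies
$0<c<\frac{p}{p-1}\norm{K_\alpha}_{L^1(\T)}$ and whose height is
\[
\max\varphi=\varphi(0)=\mu\coloneqq(c/p)^{1/(p-1)}.
\]
On $(-\pi,0)$ the wave increases strictly and is smooth, with the possible
exception of its only zero. At the crests,
\[
\mu-\varphi(x)\eqsim\abs{x-2\pi\ell}^\alpha
\qquad\text{for }\abs{x-2\pi\ell}\leq\tfrac\pi2\text{ and }\ell\in\Z.
\]

In case \eqref{eq:abs} the wave is smooth near $-\pi$. In case \eqref{eq:sgn} it is
antisymmetric about $-\frac\pi2$, so that $\min\varphi=\varphi(-\pi)=-\mu$ and the
troughs are also cusps of exact order $\alpha$.
\end{theorem}

\begin{remark}
We write $X\lesssim Y$ if $X\leq CY$ with a constant $C>0$ that is uniform over the
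stated range of the variables, and $X\eqsim Y$ if also $Y\lesssim X$. The mean of $w$
over $\T$ is denoted by $\mean{w}$, and $\Delta_hw\coloneqq w(\cdot+h)-w$.
\end{remark}

\subsection{Background}

Ehrnstr\"om and Wahl\'en \cite{EW} found the highest wave of the Whitham equation at
the end of a global bifurcation curve and proved that it is exactly
$\frac12$-H\"older continuous. Their method has been adapted to dispersion of order
$-1$ \cite{EJC}, of order below $-1$ \cite{BD,Le}, and to inhomogeneous symbols of
order in $(-1,0)$ \cite{Orke}. The proof of Theorem~\ref{thm:existence} in \cite{HX}
belongs to this line of work, and it is the only proof we know that covers all
$\alpha$ and $p$. It replaces $n$ by analytic approximations, follows a global
analytic branch of solutions for each of them, and takes two successive limits. The
H\"older estimate is reached in three stages: $C^\beta$ regularity for $\beta<\alpha$,
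with a separate argument when $\alpha>\frac12$; the exponent $\alpha$ at the crest;
and the exponent $\alpha$ around the crest, by interpolation.

A second method applies the contraction principle near an accurate approximate
solution and verifies the necessary inequalities by computer. It was introduced by
Enciso, G\'omez-Serrano and Vergara \cite{EGV} for the Whitham equation. Dahne
\cite{Dahne} used it for \eqref{eq:evolution} with quadratic $n$ and obtained also the
leading coefficient at the cusp. For precise asymptotics of highest waves in related
equations, a finer question than the one treated here, see Ehrnstr\"om, M\ae hlen and
Varholm \cite{EMV} and Lien \cite{Lien}.

\subsection{Contributions}

Our proof differs from that of \cite{HX} in its two main steps.
\begin{enumerate}
\item We prescribe the maximal height from the start and let the zero-mean condition
determine the speed. Inverting the local part of the equation then gives a compact map
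of a convex set of monotone profiles into itself. This takes the place of the local
and global bifurcation theory, the nodal analysis, the regularisation of $n$, and both
limits.
\item We bound the modulus of continuity of the wave by the $L^1$ modulus of
continuity of the kernel. This takes the place of all three stages of the H\"older
estimate, and the argument is the same for every $\alpha$.
\end{enumerate}

Several ideas are borrowed. Measuring the wave downwards from its crest is standard
\cite{EW,EMV,Dahne}. The integral formula for $K_\alpha$ is classical and is also used
in \cite{HX}. The positivity argument in Proposition~\ref{prop:cone} comes from
\cite{EW}, and the cancellation of an increment in Lemma~\ref{lem:lower} follows
\cite[Section~3]{HX}. Playing a quadratic term against a linear one, and sharing two
differences between the kernel and the wave, are likewise ideas of \cite{EW}. What
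makes them work in one step here is Lemma~\ref{lem:root}, a finite-difference form of
Glaeser's inequality for square roots \cite{Glaeser}; see \cite{RSH} for roots of
H\"older functions. Finally, normalising a map on a cone and adding a fixed element of
the cone are classical devices in the theory of positive operators
\cite{Krasnoselskii}, a theory which Krasovskii \cite{Krasovskii} applied to Stokes
waves.

No result on highest waves is assumed. Beyond basic real and Fourier analysis, we use
two textbook facts.
\begin{description}
\item[Schauder's theorem] \cite[Corollary~11.2]{GT}. A continuous map of a nonempty,
closed, convex subset of a Banach space into itself has a fixed point if its image is
relatively compact.
\item[Composition in Sobolev spaces] \cite[Theorem~2.87]{BCD}. If $\sigma>0$,
$w\in H^\sigma(\R)\cap L^\infty(\R)$ is real-valued, and $\Phi\in C^\infty(\R)$
vanishes at $0$, then $\Phi(w)\in H^\sigma(\R)$.
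\end{description}
The second is needed only for smoothness away from the cusps.

\subsection{Outline of the analysis}

A function $\varphi\in C(\T)$ is a travelling wave of speed $c>0$ precisely when
\begin{equation}\label{eq:steady}
\Da\varphi-c\varphi+n(\varphi)\quad\text{is constant}.
\end{equation}
Put $\varphi=\mu(1-v)$ with $\mu^{p-1}=c/p$. The requirements $\varphi(0)=\mu$ and
$\mean{\varphi}=0$ become $v(0)=0$ and $\mean{v}=1$. Since
$n(\varphi)=\frac{c\mu}{p}\,n(1-v)$, condition \eqref{eq:steady} is then equivalent to
\begin{equation}\label{eq:normalised}
v+\tfrac1p\bigl(n(1-v)-1\bigr)=\lambda Av,
\qquad\text{where}\quad
\lambda\coloneqq\frac1c,\quad Av\coloneqq\Da v-(\Da v)(0).
\end{equation}
This is a nonlinear eigenvalue problem whose left-hand side is comparable to $v^2$
near the crest.

Section~\ref{sec:setting} shows that $A$ preserves monotonicity and fixes the class
of profiles. In Section~\ref{sec:apriori} we bound $\lambda$ and determine the
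regularity of solutions. Section~\ref{sec:fixed} produces a solution and completes
the proof of Theorem~\ref{thm:existence}.

\section{Properties of \texorpdfstring{$\Da$}{the dispersive operator} and the class of profiles}
\label{sec:setting}

\subsection{Estimates for the kernel}

\begin{proposition}\label{prop:kernel}
The kernel $K_\alpha$ is even, integrable, and smooth on $\T\setminus\{0\}$. It
satisfies
\begin{alignat}{2}
-K_\alpha'(x)&\eqsim x^{\alpha-3}\sin x&\qquad&\text{for }0<x<\pi,\label{eq:slope}\\
\norm{\Delta_hK_\alpha}_{L^1}&\lesssim h^\alpha&&\text{for }h>0.\label{eq:modulus}
\end{alignat}
\end{proposition}

\begin{proof}
The Poisson kernel
\[
P_t(x)\coloneqq\sum_{k\in\Z}\mathrm{e}^{-\abs{k}t}\mathrm{e}^{\mathrm{i}kx}
=\frac{\sinh t}{\cosh t-\cos x},\qquad t>0,
\]
is positive with mean $1$. This fact for $t\leq1$ and the series for $t\geq1$ give
$\norm{P_t-1}_{L^1}\lesssim\mathrm{e}^{-t}$. Hence
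\[
K_\alpha=\frac1{2\pi\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}(P_t-1)\dee t,
\]
because the integral converges in $L^1(\T)$ and both sides have the same Fourier
coefficients. On compact subsets of $\T\setminus\{0\}$, the function $P_t-1$ and each
of its $x$-derivatives is $O(\mathrm{e}^{-t})$. So $K_\alpha$ is smooth there, and
\[
-K_\alpha'(x)=\frac{\sin x}{2\pi\Gamma(\alpha)}
\int_0^\infty\frac{t^{\alpha-1}\sinh t}{(\cosh t-\cos x)^2}\dee t .
\]
For $0<x<\pi$, the integral over $t\geq1$ is positive and bounded, while the integral
over $t\leq1$ is comparable to
\[
\int_0^1\frac{t^\alpha\dee t}{(t^2+x^2)^2}
=x^{\alpha-3}\int_0^{1/x}\frac{\tau^\alpha\dee\tau}{(1+\tau^2)^2}\eqsim x^{\alpha-3}.
\]
This proves \eqref{eq:slope}. It follows that
$\abs{K_\alpha'(x)}\lesssim\abs{x}^{\alpha-2}$ and
$\abs{K_\alpha(x)}\lesssim\abs{x}^{\alpha-1}$ for $0<\abs{x}\leq\pi$. For $h\leq1$ we
split the integral at $\abs{x}=2h$ and get
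\[
\norm{\Delta_hK_\alpha}_{L^1}
\lesssim\int_0^{3h}x^{\alpha-1}\dee x+h\int_{2h}^\pi x^{\alpha-2}\dee x
\lesssim h^\alpha .
\]
For $h>1$, estimate \eqref{eq:modulus} holds because $K_\alpha$ is integrable.
\end{proof}

\subsection{Action on monotone functions}

Consider the closed convex cone
\[
\cK\coloneqq\{v\in C(\T): v\text{ is even, nondecreasing on }[0,\pi],
\text{ and }v(0)=0\}.
\]

\begin{proposition}\label{prop:cone}
If $v\in\cK\setminus\{0\}$, then $Av$ lies in $\cK$ and increases strictly on
$[0,\pi]$. Moreover,
\begin{equation}\label{eq:increment}
Av(x)-Av(\tfrac x2)\gtrsim x^\alpha\bigl(v(x)-v(\tfrac x2)\bigr)
\qquad\text{for }0<x\leq\tfrac\pi2,
\end{equation}
with a constant depending only on $\alpha$.
\end{proposition}

\begin{proof}
The function $Av$ is continuous and even, and vanishes at $0$. The distributional
derivative of $v$ is a finite odd measure $\mathrm{d}v$ without atoms, which is
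nonnegative and has mass $v(\pi)>0$ on $(0,\pi)$. Since
$(Av)'=K_\alpha*\mathrm{d}v\in L^1(\T)$, we have
\[
Av(b)-Av(a)=\int_0^\pi\!\int_a^b\bigl[K_\alpha(z-y)-K_\alpha(z+y)\bigr]\dee z\dee v(y)
\qquad\text{for }0\leq a<b\leq\pi.
\]
By \eqref{eq:slope}, $K_\alpha$ is a strictly decreasing function of the distance to
$2\pi\Z$. For distinct $y,z\in(0,\pi)$ one has $\abs{z-y}<\min\{z+y,2\pi-z-y\}$, so
the bracket is positive, and $Av(b)>Av(a)$. If $y,z\in[\frac x2,x]$ with
$x\leq\frac\pi2$, then $\abs{z-y}\leq\frac x2$ and $x\leq z+y\leq\pi$. The bracket is
then at least $K_\alpha(\frac x2)-K_\alpha(x)$, which is $\gtrsim x^{\alpha-1}$ by
\eqref{eq:slope}. Integrating over this square alone gives \eqref{eq:increment}.
\end{proof}

\subsection{Profiles and the nonlinearity}

Let $\cP$ be the set of all $v\in\cK$ with $\mean{v}=1$ which, in case
\eqref{eq:sgn}, also satisfy
\begin{equation}\label{eq:symmetry}
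v+v(\cdot+\pi)=2.
\end{equation}
This set is closed and convex, and it contains $1-\cos$. For $v\in\cP$, monotonicity
gives $1=\mean{v}\geq\frac12v(\frac\pi2)$, so that
\begin{equation}\label{eq:two}
0\leq v\leq2\quad\text{on }[0,\tfrac\pi2].
\end{equation}
In case \eqref{eq:sgn} we have in addition $v(\frac\pi2)=1$ and $\max v=v(\pi)=2$.

Next define $g\in C^1([0,\infty))$ by $g(0)=0$ and
\[
g'(r)\coloneqq\abs[\big]{1-\tfrac1pn'(1-r)}=
\begin{cases}
1-(1-r)^{p-1}&\text{for }0\leq r\leq1,\\
1+(r-1)^{p-1}&\text{for }r\geq1\text{ in case \eqref{eq:abs}},\\
\abs{1-(r-1)^{p-1}}&\text{for }r\geq1\text{ in case \eqref{eq:sgn}}.
\end{cases}
\]
The absolute value matters only for $r>2$ in case \eqref{eq:sgn}, and no $v\in\cP$
takes such values. Hence $g(v)$ is the left-hand side of \eqref{eq:normalised} for
every $v\in\cP$, and our task is to solve
\begin{equation}\label{eq:main}
g(v)=\lambda Av,\qquad v\in\cP,\quad\lambda>0.
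\end{equation}
The following properties are read off from the formula for $g'$, noting that
$g'(r)/r\to p-1$ as $r\searrow0$.
\begin{enumerate}[label=(g\arabic*)]
\item\label{g:growth} $g$ is an increasing homeomorphism of $[0,\infty)$, and
$g(r)/r\to\infty$ as $r\to\infty$.
\item\label{g:quadratic} $g'(r)\lesssim r$ on $[0,2]$. Moreover, $g'(r)\eqsim r$ on
every bounded interval $[0,b]$ in case \eqref{eq:abs}, and on $[0,1]$ in case
\eqref{eq:sgn}.
\item\label{g:symmetry} In case \eqref{eq:sgn}, $g(r)+g(2-r)=g(2)$ for $0\leq r\leq2$.
\end{enumerate}

\section{A priori properties of solutions}\label{sec:apriori}

We begin with the lower bound at the crest. It is stated so as to allow an extra
monotone term in \eqref{eq:main}, because in that form it also drives the existence
proof.

\begin{lemma}\label{lem:lower}
There is a constant $\Lambda>0$, depending only on $\alpha$ and $p$, with the
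following property. If $v\in\cP$, $\lambda>0$ and $g(v)-\lambda Av\in\cK$, then $v$
increases strictly on $[0,\pi]$,
\[
v(x)\geq\frac{2\lambda}{\Lambda}\,x^\alpha\quad\text{for }0\leq x\leq\tfrac\pi2,
\qquad\text{and}\qquad\lambda<\Lambda.
\]
\end{lemma}

\begin{proof}
On $[0,\pi]$, the increments of $g(v)$ are at least those of $\lambda Av$. By
Proposition~\ref{prop:cone}, $g(v)$ and hence $v$ increase strictly. For
$0<x\leq\frac\pi2$ we obtain from \eqref{eq:increment}, \eqref{eq:two} and
\ref{g:quadratic} that
\[
\lambda x^\alpha\bigl(v(x)-v(\tfrac x2)\bigr)
\lesssim g(v(x))-g(v(\tfrac x2))
\lesssim v(x)\bigl(v(x)-v(\tfrac x2)\bigr).
\]
Cancelling the increment leaves $\lambda x^\alpha\leq\frac\Lambda2v(x)$ for some
$\Lambda=\Lambda(\alpha,p)$. At $x=\frac\pi2>1$, this and \eqref{eq:two} give
$\lambda<\Lambda$.
\end{proof}

\begin{lemma}\label{lem:speed}
If $(v,\lambda)$ solves \eqref{eq:main}, then
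$1/\lambda<\frac p{p-1}\norm{K_\alpha}_{L^1}$.
\end{lemma}

\begin{proof}
Let $M\coloneqq v(\pi)$, so that $M>\mean{v}=1$. We have $g(M)\geq M-\frac1p$ in case
\eqref{eq:abs}, while $M=2$ and $g(M)=2-\frac2p$ in case \eqref{eq:sgn}. In both cases
\[
\bigl(1-\tfrac1p\bigr)M\leq g(M)
=\lambda\int_\T K_\alpha(y)\bigl(v(\pi-y)-v(y)\bigr)\dee y
<\lambda M\norm{K_\alpha}_{L^1}.
\]
The last inequality is strict since $0<v<M$ outside $\pi\Z$ by Lemma~\ref{lem:lower}.
\end{proof}

The upper H\"older bound rests on the next inequality.

\begin{lemma}[Discrete Glaeser inequality]\label{lem:root}
If $w\in C(\T)$ is nonnegative and $h\in\R$, then
\[
\norm{\Delta_hw}_\infty^2\leq\norm{\Delta_h\Delta_h(w^2)}_\infty.
\]
\end{lemma}

\begin{proof}
Let $d\coloneqq\norm{\Delta_hw}_\infty$. Neither side changes when $h$ is replaced by
$-h$, so we may assume that $w(x+h)=w(x)+d$ at some point $x$. With
$a\coloneqq w(x)\geq0$,
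\[
w(x+h)^2-a^2=2ad+d^2
\qquad\text{and}\qquad
w(x-h)^2-a^2\geq2a\bigl(w(x-h)-a\bigr)\geq-2ad.
\]
Adding the two gives $\Delta_h\Delta_h(w^2)(x-h)\geq d^2$.
\end{proof}

\begin{theorem}[Regularity]\label{thm:regularity}
Let $(v,\lambda)$ solve \eqref{eq:main}. Then
\begin{enumerate}
\item\label{reg:holder} $v\in C^\alpha(\T)$;
\item\label{reg:exact} $v(x)\eqsim\abs{x}^\alpha$ for $\abs{x}\leq\frac\pi2$; and
\item\label{reg:smooth} $v$ is smooth on the open set $U$ where $v\notin\{0,1\}$ in
case \eqref{eq:abs}, and where $v\notin\{0,1,2\}$ in case \eqref{eq:sgn}.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\omega_f(h)\coloneqq\sup_{0<t\leq h}\norm{\Delta_tf}_\infty$ for the modulus of
continuity of $f$, and let $w\coloneqq\sqrt{g(v)}$. We first check that
$\omega_v\lesssim\omega_w$. On the intervals in \ref{g:quadratic} where
$g'(r)\eqsim r$, we have $g(r)\eqsim r^2$ and thus $(\sqrt g)'(r)\eqsim1$ for $r>0$.
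Therefore
\[
\abs{v(x)-v(y)}\lesssim\abs{w(x)-w(y)}
\]
for all $x,y$ in case \eqref{eq:abs}, and for $x,y\in[0,\frac\pi2]$ in case
\eqref{eq:sgn}. The latter suffices. Indeed, $v$ is even and periodic, so $\omega_v$
may be computed on $[0,\pi]$. Since $v(\pi-x)=2-v(x)$, an increment of $v$ there
splits into at most two increments within $[0,\frac\pi2]$, over intervals that are no
longer than the original one.

By \eqref{eq:main}, $w^2$ differs from $\lambda K_\alpha*v$ by a constant, and so
$\Delta_t\Delta_t(w^2)=\lambda(\Delta_tK_\alpha)*(\Delta_tv)$. Lemma~\ref{lem:root}
and \eqref{eq:modulus} now yield
\begin{equation}\label{eq:key}
\omega_v(h)^2\lesssim\omega_w(h)^2
\leq\lambda\sup_{0<t\leq h}\norm{\Delta_tK_\alpha}_{L^1}\norm{\Delta_tv}_\infty
\lesssim h^\alpha\,\omega_v(h)
\end{equation}
for all $h>0$. As $v$ is bounded, $\omega_v(h)$ is finite, and we conclude that
$\omega_v(h)\lesssim h^\alpha$. This is \ref{reg:holder}. Together with $v(0)=0$ and
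Lemma~\ref{lem:lower}, it gives \ref{reg:exact}.

For \ref{reg:smooth}, suppose that $v\in H^\sigma_{\mathrm{loc}}(U)$ for some
$\sigma\geq0$, as is true for $\sigma=0$. Let $x_0\in U$, and let
$\chi\in C_c^\infty(U)$ equal $1$ near $x_0$. Then
$\Da(\chi v)\in H^{\sigma+\alpha}(\T)$ by Parseval's identity, and
$K_\alpha*((1-\chi)v)$ is smooth near $x_0$ because $K_\alpha$ is smooth away from
$0$. By \eqref{eq:main}, the continuous function $g(v)$ therefore agrees near $x_0$
with an element of $H^{\sigma+\alpha}(\R)\cap L^\infty(\R)$. Near $v(x_0)$ the
function $g$ is smooth with $g'>0$, so $g^{-1}$ agrees near $g(v(x_0))>0$ with some
$\Phi\in C^\infty(\R)$ that vanishes at $0$. By composition, $v=\Phi(g(v))$ is of
class $H^{\sigma+\alpha}$ near $x_0$. Induction gives
$v\in H^{j\alpha}_{\mathrm{loc}}(U)$ for all $j\geq1$, whence $v\in C^\infty(U)$.
\end{proof}

\begin{remark}\label{rem:general}
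For a quadratic nonlinearity, the argument in \eqref{eq:key} needs neither symmetry
nor monotonicity. If $K\in L^1(\T)$ is arbitrary, $v\in C(\T)$ is nonnegative, and
$v^2-K*v$ is constant, then Lemma~\ref{lem:root} gives
$\norm{\Delta_hv}_\infty\leq\norm{\Delta_hK}_{L^1}$ for all $h$.
\end{remark}

\section{Fixed-point analysis}\label{sec:fixed}

The natural map for \eqref{eq:main} is $v\mapsto g^{-1}(\lambda Av)$, with $\lambda$
chosen so that the image has mean $1$. However, $Av$ may be small and $\lambda$
correspondingly large, which obstructs compactness. We therefore stop $\lambda$ at
the constant $\Lambda$ of Lemma~\ref{lem:lower} and make up any shortfall in the mean
with a multiple of $1-\cos$. The same lemma will show that this correction vanishes
at a fixed point.

\begin{theorem}[Fixed point]\label{thm:fixed}
Problem \eqref{eq:main} has a solution.
\end{theorem}

\begin{proof}
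By \ref{g:growth} there is an $R\geq2$ with
$2\Lambda\norm{K_\alpha}_{L^1}R+2g(2)\leq g(R)$. The set
$\cP_R\coloneqq\{v\in\cP:v\leq R\}$ is closed and convex in $C(\T)$ and contains
$1-\cos$. For $v\in\cP_R$ and $0\leq s\leq S\coloneqq\Lambda+g(2)$, put
\[
F(s,v)\coloneqq\min\{s,\Lambda\}\,Av+\max\{s-\Lambda,0\}\,(1-\cos).
\]
These functions depend continuously on $(s,v)$ and lie in $\cK$ by
Proposition~\ref{prop:cone}. They are bounded by $g(R)$ by the choice of $R$, and
they are equicontinuous because
$\norm{\Delta_hAv}_\infty\leq R\norm{\Delta_hK_\alpha}_{L^1}$. Since $g^{-1}$ is
uniformly continuous on $[0,g(R)]$, the functions
\[
G(s,v)\coloneqq g^{-1}\circ F(s,v)\in\cK
\]
also depend continuously on $(s,v)$, are bounded by $R$, and are equicontinuous.

The mean $\mean{G(s,v)}$ increases strictly with $s$, as $Av$ and $1-\cos$ are
positive on $\T\setminus\{0\}$. It vanishes at $s=0$. It exceeds $1$ at $s=S$, since
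$G(S,v)>2$ on the half of $\T$ where $\cos<0$. Hence it equals $1$ for exactly one
$s(v)\in(0,S)$. If $v_j\to v$, then every limit point of $s(v_j)$ equals $s(v)$ by
this uniqueness. Consequently
\[
Tv\coloneqq G(s(v),v)
\]
is continuous on $\cP_R$, and its image is relatively compact by the
Arzel\`a--Ascoli theorem.

To see that $w\coloneqq Tv$ lies in $\cP_R$, it remains to verify \eqref{eq:symmetry}
for $w$ in case \eqref{eq:sgn}. As $v+v(\cdot+\pi)$ is constant, so is
$Av+(Av)(\cdot+\pi)$, and therefore so is $g(w)+g(w(\cdot+\pi))$. The continuous
function $w+w(\cdot+\pi)$ has mean $2$ and thus equals $2$ somewhere. Evaluating at
such a point and using \ref{g:symmetry}, we identify the constant:
\[
g(w)+g(w(\cdot+\pi))=g(2)\quad\text{on }\T.
\]
It follows that $w\leq2$ and, by \ref{g:symmetry} again, that $w(\cdot+\pi)=2-w$.

Schauder's theorem now provides $v\in\cP_R$ with $Tv=v$. With $s=s(v)$ and
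$\lambda\coloneqq\min\{s,\Lambda\}>0$, this says that
\[
g(v)-\lambda Av=\max\{s-\Lambda,0\}\,(1-\cos)\in\cK.
\]
Lemma~\ref{lem:lower} gives $\lambda<\Lambda$. Hence $s<\Lambda$, and
$g(v)=\lambda Av$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $(v,\lambda)$ from Theorem~\ref{thm:fixed} and set
\[
c\coloneqq1/\lambda,\qquad\mu\coloneqq(c/p)^{1/(p-1)},\qquad\varphi\coloneqq\mu(1-v).
\]
Then \eqref{eq:normalised} holds, so $\varphi$ is a travelling wave of speed $c$.
Because $v\in\cP$, it is even, has mean zero, and attains its maximum $\mu>0$ at $0$.
The bound on $c$ is Lemma~\ref{lem:speed}. By Lemma~\ref{lem:lower}, $\varphi$
increases strictly on $[-\pi,0]$, and so it has exactly one zero there.
Theorem~\ref{thm:regularity} and periodicity give $\varphi\in C^\alpha(\T)$, the
two-sided estimate at the crests, and smoothness on $(-\pi,0)$ away from that zero.

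In case \eqref{eq:abs} we have $v(-\pi)>1$, so $\varphi$ is also smooth near $-\pi$
by Theorem~\ref{thm:regularity}. In case \eqref{eq:sgn}, evenness and
\eqref{eq:symmetry} give $\varphi(-\pi-x)=\varphi(x+\pi)=-\varphi(x)$. This is
antisymmetry about $-\frac\pi2$. It implies that $\min\varphi=\varphi(-\pi)=-\mu$ and
that $\mu+\varphi(x)\eqsim\abs{x+\pi}^\alpha$ for $\abs{x+\pi}\leq\frac\pi2$.
\end{proof}

\section{Conclusion}

We have recovered the highest waves of Hildrum and Xue for all $\alpha\in(0,1)$, all
$p>1$, and both nonlinearities. Existence and the exact order of the cusps come from
two estimates for the kernel. Its slope \eqref{eq:slope} gives monotonicity, the lower
bound at the crest, and the bound on $\lambda$ that closes the fixed-point argument.
Its $L^1$ modulus of continuity \eqref{eq:modulus} gives compactness and the upper
H\"older bound.

The construction does not show that the wave is a limit of waves of smaller height.
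That is not part of Theorem~\ref{thm:existence}, but it is information which
bifurcation theory supplies. Nor have we treated the other dispersive operators
discussed in \cite[Section~1.3]{HX}. In view of Remark~\ref{rem:general}, they are
natural candidates for the same approach.

\begin{thebibliography}{99}\small

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, 2011.

\bibitem{BD}
G.~Bruell and R.~N.~Dhara,
\emph{Waves of maximal height for a class of nonlocal equations with homogeneous
symbols}, arXiv:1810.00248.

\bibitem{Dahne}
J.~Dahne,
\emph{Highest cusped waves for the fractional KdV equations}, arXiv:2308.16579.

\bibitem{EJC}
M.~Ehrnstr\"om, M.~A.~Johnson and K.~M.~Claassen,
\emph{Existence of a highest wave in a fully dispersive two-way shallow water model},
arXiv:1610.02603.

\bibitem{EMV}
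M.~Ehrnstr\"om, O.~I.~H.~M\ae hlen and K.~Varholm,
\emph{On the precise cusped behaviour of extreme solutions to Whitham-type equations},
arXiv:2302.08856.

\bibitem{EW}
M.~Ehrnstr\"om and E.~Wahl\'en,
\emph{On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive
equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{36} (2019),
1603--1637; arXiv:1602.05384.

\bibitem{EGV}
A.~Enciso, J.~G\'omez-Serrano and B.~Vergara,
\emph{Convexity of Whitham's highest cusped wave}, arXiv:1810.10935.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{Glaeser}
G.~Glaeser,
\emph{Racine carr\'ee d'une fonction diff\'erentiable},
Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{HX}
F.~Hildrum and J.~Xue,
\emph{Periodic H\"older waves in a class of negative-order dispersive equations},
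J. Differential Equations \textbf{343} (2023), 752--789; arXiv:2202.07363.

\bibitem{Krasnoselskii}
M.~A.~Krasnosel'skii,
\emph{Positive Solutions of Operator Equations}, Noordhoff, 1964.

\bibitem{Krasovskii}
Yu.~P.~Krasovskii,
\emph{On the theory of steady-state waves of large amplitude},
U.S.S.R. Comput. Math. Math. Phys. \textbf{1} (1961), 996--1018.

\bibitem{Le}
H.~Le,
\emph{Waves of maximal height for a class of nonlocal equations with inhomogeneous
symbols}, arXiv:2012.10558.

\bibitem{Lien}
R.~\O.~Lien,
\emph{Higher-order estimates of highest waves of the Whitham equation},
arXiv:2609.24447.

\bibitem{Orke}
M.~C.~\O rke,
\emph{Highest waves for fractional Korteweg--De Vries and Degasperis--Procesi
equations}, arXiv:2201.13159.

\bibitem{RSH}
K.~Ray and J.~Schmidt-Hieber,
\emph{A regularity class for the roots of non-negative functions}, arXiv:1510.09054.

\end{thebibliography}

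\end{document}
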